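\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NL}{\mathrm{NL}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{\mathbf{#1}}
\newcommand{\lb}{\mathsf{l}}
\newcommand{\rb}{\mathsf{r}}

\title{A Complexity Trichotomy for Membership in\\ Boolean Hierarchies of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gla{\ss}er, Schmitz, and Selivanov gave $\NL$ membership tests for several Boolean hierarchies of regular languages. They asked whether such tests exist for all levels of the usual first-order hierarchies. We determine where efficient tests end. For languages given by deterministic automata we prove the following.
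\begin{itemize}
\item All classes of the Boolean hierarchies over $\Sigma_1$ and $\Sigma_2$ have $\NL$-complete membership problems. This holds for the Straubing-Th\'erien hierarchy, for the dot-depth hierarchy, and for its extension by arbitrary modular predicates, even if the alphabet is part of the input.
\item Membership in dot-depth two is $\cP$-complete.
\item From $\Sigma_3$ on, all levels of the dot-depth hierarchy and all classes of the Boolean hierarchies over them are $\PSPACE$-hard, already for two letters.
\item Over a fixed alphabet, the Straubing-Th\'erien hierarchy has the same trichotomy one level higher. In particular, the Boolean hierarchy over its level $\Sigma_3$ is decidable in $\NL$.
\end{itemize}
The main tool reduces membership in the Boolean hierarchy over $\Sigma_{k+1}$ to the computation of chains for $\Sigma_k$.
\end{abstract}

\section*{Introduction}

The membership problem for a class of regular languages asks whether a given deterministic finite automaton (dfa) accepts a language in the class. For the star-free languages it is $\PSPACE$-complete, whereas for dot-depth one it is $\NL$-complete \cite{ch91}. Between these classes lie the levels of the dot-depth hierarchy, which Boolean hierarchies subdivide further. We locate the place where the complexity changes.

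Gla{\ss}er, Schmitz, and Selivanov \cite{gss08} obtained $\NL$ algorithms for the Boolean hierarchy over dot-depth $1/2$, also with predicates for one fixed modulus. They did the same for the Boolean hierarchy over level $3/2$ of the Straubing-Th\'erien hierarchy when there are two letters. For arbitrary moduli they proved decidability and left efficiency open. They ended by suggesting the conjecture that all levels of such hierarchies are decidable in $\NL$. We remove the restrictions on moduli and alphabets and go one quantifier alternation higher. We then show that the conjecture fails immediately afterwards: at the Boolean closure unless $\NL=\cP$, and at the next level unconditionally.

\medskip\noindent{\bf Definitions.}
We use the signatures of \cite{gss08}. The signature $\varrho$ has the order and the letter predicates. The signature $\sigma$ also has the first and last position and the successor and predecessor functions. Adding the predicates ``$i\equiv j \pmod d$'' to $\sigma$ gives $\tau_d$, and $\tau$ is the union of all $\tau_d$. We identify $\sigma$ with $\tau_1$.

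For each of these signatures $\theta$ and $k\ge1$, let $\Sigma^\theta_k$ be the class of languages defined by $\Sigma_k$-sentences, and let $\Pi^\theta_k$ be the class of their complements. Thus $\Sigma^\varrho_k$ and $\Sigma^\sigma_k$ are the levels $k-1/2$ of the Straubing-Th\'erien and the dot-depth hierarchy. The Boolean closures $\BC(\Sigma^\varrho_k)$ and $\BC(\Sigma^\sigma_k)$ are their levels $k$. For a class $\mathcal D$ and $n\ge 1$, the class $\mathcal D(n)$ consists of the languages
\[
L_1-(L_2-(\cdots-L_n))\qquad\text{with } L_1\supseteq\dots\supseteq L_n \text{ in }\mathcal D .
\]
The alphabet is either \emph{fixed}, with at least two letters, or \emph{variable}, that is, part of the input. The numbers $k,n,d$ are constants. Hardness refers to logspace many-one reductions.

\medskip\noindent{\bf Our Contribution.}
We prove the following classification, which is displayed in Table~\ref{tab}.

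\begin{maintheorem}
Let $\theta\in\{\varrho,\sigma,\tau_d,\tau\}$. Put $\kappa=3$ if $\theta=\varrho$ and the alphabet is fixed, and $\kappa=2$ otherwise. The membership problem for dfa's is
\begin{enumerate}
\item $\NL$-complete for $\Sigma^\theta_k(n)$ with $1\le k\le\kappa$ and $n\ge1$, and for $\BC(\Sigma^\theta_k)$ with $1\le k<\kappa$;
\item $\cP$-complete for $\BC(\Sigma^\theta_\kappa)$;
\item $\PSPACE$-hard for every class $\mathcal C$ with $\Sigma^\theta_k\subseteq\mathcal C\subseteq\Pi^\theta_{k+1}$ for some $k>\kappa$. This includes $\Sigma^\theta_k(n)$ and $\BC(\Sigma^\theta_k)$ for all $k>\kappa$ and $n\ge1$.
\end{enumerate}
For variable alphabets, membership in $\Sigma^\varrho_3(n)$ is $\PSPACE$-complete.
\end{maintheorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
class & $\varrho$, fixed alphabet & $\varrho$, variable alphabet & $\sigma,\tau_d,\tau$, both cases\\ \hline\hline
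$\Sigma_1(n)$ & $\NL$ \cite{sw98} & $\NL$ \cite{sw98} & $\NL$ (\cite{gss08} for $\sigma,\tau_d$)\\ \hline
$\BC(\Sigma_1)$ & $\NL$ \cite{ch91} & $\NL$ \cite{ch91} & $\NL$ (\cite{ch91} for $\sigma$)\\ \hline
$\Sigma_2(n)$ & $\NL$ (\cite{gss08} for two letters) & $\NL$ & $\NL$\\ \hline
$\BC(\Sigma_2)$ & $\NL$ & $\cP$ & $\cP$\\ \hline
$\Sigma_3(n)$ & $\NL$ & $\PSPACE$ & $\PSPACE$-hard\\ \hline
$\BC(\Sigma_3)$ & $\cP$ & $\PSPACE$-hard & $\PSPACE$-hard\\ \hline
all higher classes & $\PSPACE$-hard & $\PSPACE$-hard & $\PSPACE$-hard
\end{tabular}
\caption{Complexity of membership. Entries without ``hard'' state completeness.}
\label{tab}
\end{table}

A language lies outside $\Sigma_{k+1}(n)$ exactly if it has an alternating chain of length $n$ for the preorder defined by $\Sigma_{k+1}$. Computing these chains in arbitrary automata is too expensive. For $\Sigma^\varrho_2$ and variable alphabets, chains of length one already express a $\PSPACE$-complete separation problem \cite{pz18}. Our algorithm therefore first tests an equation that all languages in $\BC(\Sigma_{k+1})$ satisfy. If the equation holds, then chains of length $n$ can be built from insertions nested only $n$ deep, and finding these insertions needs information about $\Sigma_k$ alone (Theorem~\ref{thm:forks}). This reduction works for every $k\ge1$.

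\medskip\noindent{\bf Related Work.}
For $n=1$, forbidden patterns are known for $\Sigma^\varrho_2$ \cite{pw97}, for $\Sigma^\sigma_2$ \cite{gs00}, and for $\Sigma^\varrho_3$ over two letters \cite{gs01}. Place and Zeitoun \cite{pz19a} computed the $\Sigma^\varrho_2$-chains of each length, which makes $\Sigma^\varrho_2(n)$ decidable over all alphabets. They also decided dot-depth two and reduced $\Sigma_{k+1}$-membership to $\Sigma_k$-separation. Corollary~\ref{cor:transfer} extends this reduction to Boolean hierarchies. In \cite{pz18} they showed that $\Sigma^\varrho_2$-separation is in $\NL$ for fixed alphabets and $\PSPACE$-complete for variable ones. They later characterized the full levels by equations and decided dot-depth three \cite{pz22a,pz24}. Our algorithms for Boolean closures rest on these equations. A recent preprint announces the decidability of every level of the dot-depth hierarchy \cite{all26}; we do not use it. Boolean hierarchies are surveyed in \cite{cpp18}.

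The $\NL$ bounds for Boolean closures in Table~\ref{tab} follow quickly from known equations and are included for completeness. The one for $\BC(\Sigma^\varrho_2)$ is also stated in \cite{afh21}. By our theorem it requires a fixed alphabet unless $\NL=\cP$. The closest predecessor of our $\cP$-hardness result is Masopust's theorem that separation by $\BC(\Sigma^\varrho_1)$ is $\cP$-complete \cite{mas18}. Further borrowed ideas are credited where they occur.

\medskip\noindent{\bf Paper Outline.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:low} computes chains at the lowest levels. Section~\ref{sec:char} proves the characterization that gains one quantifier alternation. The upper bounds of the Main Theorem are derived in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Languages are subsets of $A^*$. For $\theta\ne\varrho$ sentences are interpreted on nonempty words, and we put $L$ in $\Sigma^\theta_k$ if $L\cap A^+$ is definable. The superscript $\theta$ is omitted when it is clear. The only \emph{modulus} of $\tau_d$ is $d$, and the moduli of $\tau$ are all positive integers.

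Let $\Sigma^\varrho_0=\Pi^\varrho_0=\{\emptyset,A^*\}$. For $\theta\neq\varrho$ let $\Sigma^\theta_0=\Pi^\theta_0$ be the Boolean algebra generated by $\{\eps\}$ and the languages $A^j(A^d)^*$, where $d$ is a modulus and $0\le j<d$. For all $k\ge0$, the class $\Sigma_{k+1}$ consists of the finite unions of products $K_0a_1K_1\cdots a_mK_m$ with $a_i\in A$ and $K_i\in\Pi_k$. It contains $\BC(\Sigma_k)$ and is closed under union, intersection, quotients, and concatenation \cite{tho82,pp86,pz19b}. In particular $\Sigma^\sigma_k\subseteq\Sigma^\varrho_{k+1}$. The classes $\Sigma^\varrho_k$ are also closed under inverse morphisms.

\subsection{Profinite Words and Chains}

From now on a \emph{word} is an element of the free profinite monoid over $A$ (see \cite{pin09}). The elements of $A^*$ are called \emph{finite words}. This monoid is a compact metric space in which $A^*$ is dense. Morphisms from $A^*$ to finite monoids extend continuously to it. So words act on the states of a dfa, and each word has an alphabet and a length modulo $d$.

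For regular $K$ we write $x\in K$ if $x$ lies in the closure of $K$. These closures are exactly the clopen sets, and the notation respects Boolean operations and products. The word $x^\omega=\lim x^{i!}$ is idempotent, and $x^{\omega-1}=\lim x^{i!-1}$. A word is \emph{null} if its length is divisible by every modulus. Every word $x^\omega$ is null.

Write $x\le_k y$ if each language of $\Sigma_k$ that contains $x$ also contains $y$. Write $x\equiv_ky$ if $x\le_ky\le_kx$. These relations are closed and compatible with products, hence with the powers $\omega$ and $\omega-1$. Moreover $x\le_{k+1}y$ implies $x\equiv_ky$.

A tuple of words is a \emph{chain} if it is increasing, and a \emph{cluster} if its entries are equivalent. A chain $(x_0,\dots,x_n)$ has length $n$. It is \emph{1-alternating} for $L$ if $x_i\in L$ holds exactly for even $i$. A language $K$ \emph{separates} $L$ from $L'$ if $L\subseteq K$ and $K\cap L'=\emptyset$. The next lemma is standard.

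\begin{lemma}\label{lem:basic}
Let $L$ and $L'$ be regular.
\begin{enumerate}
\item No language in $\Sigma_k$ separates $L$ from $L'$ iff $x\le_ky$ for some $x\in L$, $y\in L'$.
\item $L\notin\Sigma_k(n)$ iff $L$ has a 1-alternating $\le_k$-chain of length $n$.
\item $L\notin\BC(\Sigma_k)$ iff $x\equiv_ky$ for some $x\in L$, $y\notin L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications from right to left are clear for 1 and 3. For 2, if $L=L_1-(L_2-(\cdots-L_n))$ and $L_{n+1}=\emptyset$, then induction gives $x_i\in L_{i+1}$ for all $i\le n$, which is impossible.

For the converses, first replace $\Sigma_k$ by a finite sublattice containing $\emptyset$ and $A^*$. Its members are the upper sets of its preorder, so 1 and 3 are clear. For 2, if there is no such chain, take for $L_i$ the upper set generated by the last entries of the 1-alternating chains of length $i-1$. Thus there are witnesses for every finite sublattice. They form a downward directed family of nonempty closed sets, and compactness gives a common witness.
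\end{proof}

\begin{theorem}[\cite{pw97,bp09,pz19b}]\label{thm:pol}
Let $k\ge0$. A regular language $L$ is in $\Sigma_{k+1}$ iff $uev\in L$ implies $ueyev\in L$ for all words $u,v,y$ and all idempotent words $e$ with $y\le_ke$. In particular,
\begin{equation}\label{eq:ins}
e=e^2\ \text{ and }\ y\le_ke\quad\Longrightarrow\quad e\le_{k+1}eye .
\end{equation}
\end{theorem}

Tuples are multiplied componentwise, and they act componentwise on tuples of states.

\begin{lemma}[Splitting]\label{lem:split}
Let $k\ge1$, and let $\tp y$ be a chain (a cluster) for $\le_k$ whose entries lie above $uv$. Then $\tp y=\tp u\tp v$ for chains (clusters) $\tp u$ and $\tp v$ whose entries lie above $u$ and $v$, respectively.
\end{lemma}

\begin{proof}
Let $uv\le_ky$. If $u\in K$ and $v\in K'$ with $K,K'\in\Sigma_k$, then $y\in KK'$. By compactness $y=u'v'$ with $u\le_ku'$ and $v\le_kv'$. Iterating this settles the case of chains.

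For a cluster $(y_1,\dots,y_m)$, split along the infinite chain $y_1,\dots,y_m,y_1,\dots,y_m,\dots$ Round $i$ gives a factorization $\tp y=\tp u_i\tp v_i$. The left factors increase along the infinite chain, and so do the right factors. Hence each language in $\Sigma_k$ eventually contains all entries of $\tp u_i$ or none, and likewise for $\tp v_i$. An accumulation point of the pairs $(\tp u_i,\tp v_i)$ is as required.
\end{proof}

\subsection{Automata and Traces}

Let $M$ be a dfa with state set $Z$, and let $\mu$ be the morphism onto its transition monoid. If $M$ is minimal, then $\mu$ is the syntactic morphism. The direct power $M^c$ has state set $Z^c$ and the same transition monoid. The \emph{trace} in $M$ of a set $W$ of $m$-tuples of words is the relation
\[
\{(\tp p,\tp p\tp y)\mid \tp p\in Z^m,\ \tp y\in W\}.
\]
From the trace in $M^c$ we can read off whether $W$ has a tuple each of whose entries performs $c$ prescribed transitions.

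Traces are finite, so compactness has the following consequence. If $W$ is the intersection of a downward directed family of closed sets, then some member of the family has the same trace as $W$.

Since $\NL$ is closed under complement \cite{imm88,sze88}, we may compose a constant number of constructions of polynomial-size relations, each decidable in $\NL$ from the preceding ones. We call the results \emph{$\NL$-computable}. The minimal dfa is $\NL$-computable from $M$.

\section{Efficient Algorithms for Chains and Clusters}\label{sec:low}

In this section $\le$ is one of the following preorders.
\begin{itemize}
\item[(A)] The preorder $\le_1$ for a signature $\theta\ne\varrho$, with a variable alphabet.
\item[(B)] The preorder $\le_2$ for the signature $\varrho$, with a fixed alphabet.
\end{itemize}
In both cases the only word above a finite word is that word itself.

\begin{theorem}\label{thm:low}
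Fix $m$. In cases (A) and (B), the trace of the chains with $m$ entries is $\NL$-computable, and the trace of the clusters with $m$ entries is computable in polynomial time.
\end{theorem}

We build chains by repeatedly adding a least element. The jumps used for this play the role of the marked letters of \cite{gss08}. The idea of placing several chains above a common word comes from \cite{pz19a}.

\subsection{Adding a Least Element}

We attach \emph{labels} to words. In case (A) every word has the label \textsf{any}, and null words also have the label \textsf{null}. In case (B) the label of a word is its alphabet. Comparable words have the same labels, and the words with a given label form a closed set. A tuple has a label if all its entries do. The \emph{labelled trace} $\Tr(W)$ assigns to each label $\lambda$ the trace $\Tr(W)_\lambda$ of the tuples in $W$ with that label.

Let $W$ be the set of all chains, or of all clusters, with $m\ge0$ entries, and put $J=\Tr(W)$. For $j\ge1$ let $W_j$ consist of the tuples $(x,\tp y)$ such that $\tp y\in W^j$ and every entry of $\tp y$ lies above $x$. We call $x$ the \emph{root}. The set $W_j$ is a closed monoid. By Lemma~\ref{lem:split}, every factorization of a root extends to a factorization in $W_j$.

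Next we choose a regular language $X$ of \emph{blocks} and a label $\lambda$. In case (A) let $X=A$ and $\lambda=\mathsf{null}$. In case (B) choose a nonempty $B\subseteq A$, let $X$ consist of the finite words with alphabet $B$ that have no proper prefix with alphabet $B$, and let $\lambda=B$. Then
\begin{equation}\label{eq:block}
v^\omega\le v^\omega zv^\omega\qquad\text{if $v\in X^+$ and $z$ has label $\lambda$.}
\end{equation}
This follows from \eqref{eq:ins}. In case (A) we have $v^\omega z\equiv_0v^\omega$, as both words are nonempty and null. In case (B) we have $v^\omega z\equiv_1v^\omega$, as both have $B^*$ as their set of finite scattered subwords.

Let $E_j$ be the trace of the elements of $W_j$ with root in $X$. The graph $H_j$ has vertex set $Z\times(Z^m)^j$ and two kinds of edges.
\begin{itemize}
\item The pairs in $E_j$ are edges of weight $1$.
\item There is a \emph{jump} of weight $0$ from $(p,\tp q)$ to $(p,\tp q')$ if each of the $j$ parts of $(\tp q,\tp q')$ lies in $J_\lambda$, and $(p,\tp q,\tp q')$ lies on a nonempty cycle of $E_{2j}$.
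\end{itemize}
Paths and cycles may repeat vertices.

\begin{lemma}\label{lem:paths}
There is a nonempty path from one vertex of $H_j$ to another iff some element of $W_j$ with root in $X^+$ leads from the first to the second. In case (A), for each modulus $d$, the weights of these paths and the lengths of these roots take the same values modulo $d$.
\end{lemma}

\begin{proof}
Consider a jump from $(p,\tp q)$ to $(p,\tp q')$. The cycle gives an element $(v,\tp f,\tp g)\in W_{2j}$ with $v\in X^+$ that fixes $(p,\tp q,\tp q')$. There is also $\tp z\in W^j$ with label $\lambda$ and $\tp q\tp z=\tp q'$. By \eqref{eq:block}, the tuple $(v^\omega,\tp f^\omega\tp z\tp g^\omega)$ belongs to $W_j$. It realizes the jump and has a null root. Multiplying along a path proves one direction.

For the converse, take an element of $W_j$ with root $x\in X^+$ and a start vertex whose first component is $p$. In case (B) put $d=1$. In case (A), by compactness, we may replace $d$ by a modulus that is a multiple of it and has the following property: the trace of the tuples in $W$ whose lengths are divisible by $d$ equals $J_{\mathsf{null}}$.

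Also by compactness, there is a morphism $\eta$ to a finite monoid that refines $\mu$ and has the following property:
\begin{itemize}
\item[$(*)$] If $(c,\tp y),(c',\tp y')\in W_j$, where $c,c'\in X$ and $\eta(c)=\eta(c')$, then the trace of $(c,\tp y,\tp y')$ is contained in $E_{2j}$.
\end{itemize}
Indeed, if $\eta(c)=\eta(c')$ for all $\eta$, then $c=c'$ and $(c,\tp y,\tp y')\in W_{2j}$. Put $\ell=|Z|^{1+2jm}$.

Suppose first that $x$ is finite, and write it as a sequence of blocks. Colour each block by its image under $\eta$, the state reached from $p$ just before it, and its index modulo $d$. Cut the sequence from left to right. If the colour sequence of the first $\ell$ remaining blocks occurs again without overlap, cut after its last occurrence. Otherwise cut off $\ell$ single blocks. In both cases that colour sequence does not occur in the remainder. When fewer than $\ell$ blocks remain, cut them off singly. The number of pieces is therefore bounded independently of $x$. Each piece is a single block or has the form
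\[
c_1\cdots c_\ell\;w\;c'_1\cdots c'_\ell\qquad(c_i,c_i'\in X,\ w\in X^*),
\]
where $\eta(c_i)=\eta(c_i')$ and the states before $c_1$ and $c'_1$ agree. In case (A) the length of $c_1\cdots c_\ell w$ is divisible by $d$. An arbitrary $x\in X^+$ is a limit of finite words in $X^+$. Passing to a subsequence in which the factorizations have the same shape and the factors converge gives such a factorization of $x$ as well.

Extend this factorization to $W_j$. A single block gives an edge in $E_j$. In a long piece, let $(p_i,\tp q_i)$ be the vertex reached after $c_1\cdots c_i$, and let $(p_i,\tp q'_i)$ be the vertex reached after $c_1\cdots c_\ell wc_1'\cdots c_i'$, for $0\le i\le\ell$. By $(*)$, the triples $(p_i,\tp q_i,\tp q_i')$ form a path in $E_{2j}$. By the choice of $\ell$ one of them, say the $i$-th, lies on a nonempty cycle.

The factor $c_{i+1}\cdots c_\ell wc'_1\cdots c'_i$ has length divisible by $d$ in case (A), and alphabet $B$ in case (B). The same holds for all words above it. Hence there is a jump from $(p_i,\tp q_i)$ to $(p_i,\tp q_i')$. We cross the piece by the edges for $c_1,\dots,c_i$, this jump, and the edges for $c'_{i+1},\dots,c'_\ell$. The weight of this path is $\ell$, which in case (A) is congruent to the length of the piece.
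\end{proof}

We now define an operator $\Gamma$ on \emph{arbitrary} labelled relations $J$ on $Z^m$. It specifies the relations $E_j$ explicitly and then builds $H_j$ from $E_j$, $E_{2j}$, and $J$ as above.

In case (A), let $E_j$ consist of the transitions that read one common letter in all components. Let $\Gamma(J)_{\mathsf{any}}$ be reachability in $H_1$. Let $\Gamma(J)_{\mathsf{null}}$ consist of the pairs that are joined, for every modulus $d$, by a path of weight divisible by $d$. Empty paths are allowed here.

In case (B), we define relations $\Gamma_{j,B}$ on $Z\times(Z^m)^j$ by induction on $|B|$. Let $\Gamma_{j,\emptyset}$ be the identity. For $B\ne\emptyset$, a step of $E_j$ is a step of $\Gamma_{j,B-\{a\}}$ followed by reading $a$ in all components, for some $a\in B$. A step of $\Gamma_{j,B}$ is a nonempty path in $H_j$ followed by a step of $\Gamma_{j,C}$ for some $C\subsetneq B$. Put $\Gamma(J)_B=\Gamma_{1,B}$.

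\begin{lemma}\label{lem:gamma}
The operator $\Gamma$ is monotone and $\NL$-computable, and $\Gamma(\Tr(W))=\Tr(W_1)$.
\end{lemma}

\begin{proof}
Monotonicity is clear. In case (A) the equality follows from Lemma~\ref{lem:paths}, together with compactness for the label \textsf{null}. In case (B), a block is a word with alphabet $B-\{a\}$ followed by $a$. A word with alphabet $B$ is a word in $X^+$ followed by a word whose alphabet is a proper subset of $B$. So induction and Lemma~\ref{lem:paths} show that $\Gamma_{j,B}=\Tr(W_j)_B$.

In case (B) only values $j\le2^{|A|}$ occur, so $\Gamma$ is a composition of constantly many reachability computations. The same is true for $\tau_d$, where we count modulo $d$.

For $\tau$ we need the following test (compare \cite{pz23b}). Consider a graph with $N$ vertices and weights in $\{0,1\}$. There are paths from $u$ to $v$ of weight divisible by $d$, for all $d$, iff one of the following holds:
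\begin{itemize}
\item some path from $u$ to $v$ has weight $0$;
\item for some $c\in[1,N]$, some vertex lies both on a cycle of weight $c$ and on a path from $u$ to $v$ of weight divisible by $c$.
\end{itemize}
In the second case, repeating the cycle gives all large multiples of $c$. Conversely, take a path of positive weight divisible by $N!$. Among the vertices at which it first attains the weights $0,\dots,N$, two coincide. This gives the cycle, and $c$ divides $N!$. Both conditions can be checked in $\NL$.
\end{proof}

\subsection{Iteration and a Greatest Fixed Point}

Greatest fixed points are used for separation by Boolean closures in \cite{pz18,pz22b}. We need a version for tuples.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $C_m$ be the labelled trace of the chains with $m$ entries. The empty tuple has every label, so $C_0$ is trivial. Lemma~\ref{lem:gamma} gives $C_{m+1}=\Gamma(C_m)$. This proves the claim for chains.

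For a labelled relation $J$ on $Z^m$ put
\[
\Phi(J)_\lambda=\bigl\{(\tp p,\tp q)\bigm| ((p_i,\tp p),(q_i,\tp q))\in\Gamma(J)_\lambda\text{ for all }i\in[1,m]\bigr\}.
\]
The operator $\Phi$ is monotone. So its greatest fixed point $J$ is computable in polynomial time by iteration from the full relation. Let $W$ be the set of clusters. We show that $J=\Tr(W)$.

Each entry of a cluster can serve as its root. Hence $\Tr(W)\subseteq\Phi(\Tr(W))$ by Lemma~\ref{lem:gamma}, and so $\Tr(W)\subseteq J$.

For a sequence $\iota=(i_1,\dots,i_h)$ in $[1,m]$, write $\tp p^\iota=(p_{i_1},\dots,p_{i_h})$, and let $J^\iota$ be the image of $J$ under this map. We claim that $J^\iota\subseteq C_h$. This is trivial for $h=0$. Assume it for $\iota$, and let $(\tp p,\tp q)\in J_\lambda$ and $i\in[1,m]$. Then $((p_i,\tp p),(q_i,\tp q))\in\Gamma(J)_\lambda$. Applying $\iota$ to every part of every vertex preserves all edges, weights, and cycles in the definition of $\Gamma$. Therefore
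\[
((p_i,\tp p^\iota),(q_i,\tp q^\iota))\in\Gamma(J^\iota)_\lambda\subseteq(C_{h+1})_\lambda ,
\]
which proves the claim for the sequence $(i,\iota)$.

Now let $(\tp p,\tp q)\in J_\lambda$, and take any $N$ languages from the class that defines $\le$. Apply the claim to $N+1$ repetitions of $(1,\dots,m)$. Along the resulting chain, membership in each of the languages changes at most once. So in one repetition no membership changes. This repetition is a tuple with label $\lambda$ that leads from $\tp p$ to $\tp q$ and whose entries the $N$ languages do not distinguish. Compactness yields a cluster with label $\lambda$ that leads from $\tp p$ to $\tp q$.
\end{proof}

\begin{corollary}\label{cor:pspace}
For $\varrho$, variable alphabets, and fixed $m$, the trace of the $\le_2$-chains with $m$ entries is computable in polynomial space.
\end{corollary}

\begin{proof}
Evaluate the recursion of case (B) on demand. As $\Gamma_{j,B}=\Tr(W_j)_B$, the answer to a query does not change if we delete repetitions among its $j$ pairs of parts. So we can keep $j\le|Z|^{2m}$ in every recursive call. Each call then solves reachability problems on vertices of polynomial length, which Savitch's algorithm does in polynomial space. The recursion has depth $O(m|A|)$.
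\end{proof}

\section{A Characterization of Chains at the Next Level}\label{sec:char}

In this section the signature and $k\ge1$ are arbitrary.

\subsection{Absorbing Automata}

Call a dfa \emph{absorbing} if
\[
\mu(yxy)=\mu(y)\qquad\text{whenever $x\le_{k+1}y$ and $\mu(y)$ is idempotent.}
\]

\begin{lemma}\label{lem:necessary}
The minimal dfa of a language in $\BC(\Sigma_{k+1})$ is absorbing.
\end{lemma}

\begin{proof}
Let $x\le_{k+1}y$. Then $xy^{\omega-1}\le_ky^\omega$, so \eqref{eq:ins} gives $y^\omega\le_{k+1}y^\omega xy^{\omega-1}\le_{k+1}y^\omega$. These words therefore have the same syntactic image. If $\mu(y)$ is idempotent, this says that $\mu(y)=\mu(yxy)$.
\end{proof}

Although the definition refers to $\le_{k+1}$, it can be tested using $\le_k$. The next lemma is a forbidden-pattern form of an equivalence of equations due to Place and Zeitoun \cite[Theorem~6.7]{pz23a}. We give a direct proof.

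\begin{lemma}\label{lem:test}
A dfa is not absorbing iff there are states $p\ne p'$ and words $u,v,y,e$ with $y\le_ke$ such that
\[
uyv\text{ fixes $p$ and }p',\qquad puv=p',\qquad e\text{ fixes }pu,\ puy,\ p'u,\ p'uy .
\]
This can be tested in $\NL$, given the trace in $M^4$ of the $\le_k$-chains with two entries.
\end{lemma}

\begin{proof}
Suppose the pattern occurs. Replacing $y,e$ by $ye^{\omega-1},e^\omega$ makes $e$ idempotent. Put $w=ueyev$. By \eqref{eq:ins}, the word $x=uev\,w^{\omega-1}$ satisfies $x\le_{k+1}w^\omega$. But $p\,w^\omega xw^\omega=p'\ne p=p\,w^\omega$. So the dfa is not absorbing.

Suppose the pattern does not occur. On the transition monoid, write $s\preceq t$ if $g(usv)g=g$ for all $u,v$ such that $g=utv$ is idempotent. This relation is reflexive and is preserved by multiplication on either side. It is also transitive. Indeed, let $r\preceq s\preceq t$, and let $g=utv$ be idempotent. Then $g=(gu)s(vg)$, so $r\preceq s$ gives $g(urv)g=g$.

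We claim that $\mu(e)\preceq\mu(eye)$ whenever $e$ is idempotent and $y\le_ke$. Let $g=ueyev$ have an idempotent image. For any state $p_0$, put $p=p_0g$ and $p'=p\,uev\,g$. The words $ue$, $evg$, $eye$, $e$, in the roles of $u,v,y,e$, satisfy all the displayed conditions. Hence $p=p'$, which proves the claim.

By Theorem~\ref{thm:pol}, the preimage under $\mu$ of any upper set of $\preceq$ is in $\Sigma_{k+1}$. Thus $x\le_{k+1}y$ implies $\mu(x)\preceq\mu(y)$. Taking $u=v=1$ shows that the dfa is absorbing.

To find the pattern, guess its six states. The words $u$ and $v$ are found by reachability, and the pair $(y,e)$ by one query to the trace.
\end{proof}

\subsection{Forks}

For the induction we need a generalization of chains. An \emph{$(n,r)$-fork} is a tuple $(x_0,\dots,x_n;y_1,\dots,y_r)$ with
\[
x_0\le_{k+1}x_1\le_{k+1}\dots\le_{k+1}x_n\qquad\text{and}\qquad x_0\le_ky_1\le_k\dots\le_ky_r .
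\]
Its \emph{root} is $x_0$. The $(n,r)$-forks form a closed monoid. By Lemma~\ref{lem:split}, a factorization of the root extends to a factorization of the fork. A fork is \emph{plain} if $x_0=\dots=x_n$.

For $n\ge1$, the graph $G_{n,r}$ has vertex set $Z^{1+n+r}$ and two kinds of edges.
\begin{itemize}
\item The pairs in the trace of the plain forks are edges.
\item There is an \emph{insertion edge} from $(p_0,p_1,\dots,p_n;q_1,\dots,q_r)$ to $(p_0,p'_1,\dots,p'_n;q_1,\dots,q_r)$ if there is an $(n-1,r+1)$-fork $(z_1,\dots,z_n;e,y_1,\dots,y_r)$ such that $p_iz_i=p_i'$ for all $i\ge1$, each $y_j$ fixes $q_j$, and $e$ fixes $p_0,\dots,p_n,p_1',\dots,p_n'$.
\end{itemize}

\begin{theorem}\label{thm:forks}
In an absorbing dfa, the trace of the $(n,r)$-forks is the reachability relation of $G_{n,r}$.
\end{theorem}

The proof uses Simon's factorization forest theorem \cite{sim90}. For a morphism $\varphi$ to a finite monoid, it says that all nonempty finite words have factorization trees of bounded height, with letters at the leaves, in which the children of any node with more than two children have a common idempotent image. We use it in the following form.

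\begin{lemma}\label{lem:simon}
Let $R\ge1$, and let $P$ be a monoid of words that contains the letters. Suppose that $u_1\cdots u_R\,w\,v_1\cdots v_R\in P$ whenever all $u_i,v_i$ lie in $P$ and the $2R+1$ factors have a common idempotent image under $\varphi$. Then $P$ contains all words.
\end{lemma}

\begin{proof}
Let $F_h$ be the closure of the set of finite words with a tree of height at most $h$. By compactness, a word in $F_{h+1}$ is a product of at most $2R$ words in $F_h$, or has the stated form with $u_i,v_i\in F_h$. So $F_h\subseteq P$ by induction. Some $F_h$ contains all nonempty words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forks}]
An insertion edge is realized by
\[
(e^\omega,\ e^\omega z_1e^{\omega-1},\dots,e^\omega z_ne^{\omega-1};\ y_1^\omega,\dots,y_r^\omega).
\]
This is a fork by \eqref{eq:ins}, because $z_1e^{\omega-1}\le_ke^\omega$. So every path is realized by a fork.

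For the converse, consider the morphisms $\eta$ to finite monoids that are constant on $\equiv_k$-classes. They are closed under direct products and include the syntactic morphisms of all languages in $\Sigma_k$. So two words on which they all agree are $\equiv_k$-equivalent. By compactness we can fix one such $\eta$ with the following property: replacing the condition $z_1\le_ke$ by $\eta(z_1)=\eta(e)$ in the definition of insertion edges creates no new edge.

Let $\varphi=\mu\times\eta$, and let $S$ be the transition monoid. By Ramsey's theorem there is an $R$ such that every sequence of $R$ elements of $S^{1+n+r}$ has a nonempty segment with idempotent product.

Call a fork $\tp x$ \emph{simulated} if $\tp p\tp x$ is reachable from $\tp p$ for every vertex $\tp p$. Plain forks are simulated, and so are products of simulated forks. Let $P$ be the set of words $x$ such that all forks with root $x$ are simulated. A fork with a finite root is plain, since $\Sigma_{k+1}$ contains all finite languages. So $P$ contains $\eps$ and the letters. By splitting, $P$ is closed under products. It remains to check the last hypothesis of Lemma~\ref{lem:simon}.

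Let $\tp x$ be a fork with root $u_1\cdots u_R\,w\,v_1\cdots v_R$ as in that lemma, and split it accordingly. Applying the choice of $R$ to the first $R$ and to the last $R$ factors gives
\[
\tp x=\tp a\,\tp f\,\tp z\,\tp g\,\tp b .
\]
Here $\tp a,\tp f,\tp g,\tp b$ are simulated, and all entries of $\tp f$ and $\tp g$ have idempotent images under $\mu$. The roots $f_0,z_0,g_0$ have the same idempotent image under $\varphi$.

Let $\tp f^\circ$ and $\tp z^\circ$ be the plain forks obtained from $\tp f$ and $\tp z$ by overwriting the entries $1,\dots,n$ with the root. Define the tuple
\[
\tp h=(\eps,\ f_1z_1g_1f_0,\dots,f_nz_ng_nf_0;\ \eps,\dots,\eps).
\]
For every vertex $\tp p$ there is an insertion edge from $\tp p\tp f^\circ$ to $\tp p\tp f^\circ\tp h$. To see this, use the chain $h_1\le_{k+1}\dots\le_{k+1}h_n$, the word $e=f_0$, and the last $r$ entries of $\tp f$ as $y_1,\dots,y_r$. Each state that one of the words $e,y_1,\dots,y_r$ must fix has just been reached by that word. It is therefore fixed, by idempotence. Finally,
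\[
\eta(h_1)=\eta(f_0z_0g_0f_0)=\eta(e),
\]
because $\le_{k+1}$ implies $\equiv_k$. By the choice of $\eta$ the edge exists.

It now suffices to show that $\tp f\,\tp f^\circ\,\tp h\,\tp z^\circ\,\tp g$ and $\tp f\,\tp z\,\tp g$ have the same image under $\mu$. In the root and in the last $r$ components, this holds because the entries of $\tp f$ have idempotent images. In a component $i\in[1,n]$, the first product is
\[
(f_if_0f_i)\;z_i\;(g_if_0z_0g_i).
\]
We have $\mu(f_0z_0)=\mu(g_0)$, $f_0\le_{k+1}f_i$, and $g_0\le_{k+1}g_i$. Since the dfa is absorbing, the two brackets have the images $\mu(f_i)$ and $\mu(g_i)$. Hence $\tp x$ is simulated.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $k,n\ge1$. If the traces of the $\le_k$-chains of length at most $n$ are $\NL$-computable, then membership in $\Sigma_{k+1}(n)$ is in $\NL$. The same holds with polynomial space in place of $\NL$.
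\end{corollary}

\begin{proof}
Minimize the given dfa $M$, and reject if it is not absorbing (Lemmas~\ref{lem:necessary} and \ref{lem:test}). Otherwise all powers of $M$ are absorbing too.

Let $T_{i,r}(M)$ be the trace of the $(i,r)$-forks, for $i+r\le n$. For $i=0$ it is given by the hypothesis. For $i\ge1$, the edges of $G_{i,r}$ are read off from $T_{0,r}(M^{i+1})$ and $T_{i-1,r+1}(M^{2i+1})$. Theorem~\ref{thm:forks} then gives $T_{i,r}(M)$ by reachability. The recursion has constant depth. By Lemma~\ref{lem:basic}, $L(M)\notin\Sigma_{k+1}(n)$ iff $T_{n,0}(M)$ leads from the tuple of initial states to a tuple that is accepting exactly in its even components.
\end{proof}

\section{Membership Algorithms}\label{sec:upper}

\subsection{Changing the Alphabet}

The following coding serves for both upper and lower bounds. Let $C=\{c_1,\dots,c_m\}$ be any alphabet, and fix an alphabet $A\supseteq\{a,b\}$. Decode a finite word over $A$ by listing from left to right its factors $ab^{2i+1}a$ with $1\le i\le m$, and writing $c_i$ for each. For $L\subseteq C^*$, let $L^\flat\subseteq A^*$ be the set of finite words whose decoding lies in $L$. A dfa for $L^\flat$ is computable in logarithmic space from one for $L$, by adding a counter for runs of $b$.

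\begin{lemma}\label{lem:code}
Let $k\ge1$, and let $\mathcal D$ be $\Sigma^\varrho_{k+1}$, or $\Sigma^\theta_k$ with $\theta\ne\varrho$. For regular $L$ we have $L\in\Sigma^\varrho_k(n)$ iff $L^\flat\in\mathcal D(n)$. The same holds for the classes of complements and for the Boolean closures.
\end{lemma}

\begin{proof}
A quantifier-free $\sigma$-formula expresses that $ab^{2i+1}a$ starts at a given position. By relativizing quantifiers, $L\in\Sigma^\varrho_k$ implies $L^\flat\in\Sigma^\sigma_k\subseteq\mathcal D$. The coding commutes with Boolean operations, so the implications from left to right follow.

For the converses put $o=(ab)^\omega$. The words $x$ over $A$ with $x=oxo$ form a profinite monoid with identity $o$. Let $\psi$ be the continuous morphism from the words over $C$ to this monoid given by
\[
\psi(\eps)=o,\qquad\psi(c_i)=o\,b^{2i}\bigl((ab)^{\omega-1}\bigr)^i .
\]
Then $x\in L$ iff $\psi(x)\in L^\flat$. This is clear for finite $x$ and extends by continuity. By Lemma~\ref{lem:basic} it suffices to prove, for all $k\ge0$,
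\[
x\le^\varrho_ky\quad\Longrightarrow\quad\psi(x)\le^\tau_k\psi(y)\ \text{ and }\ \psi(x)\le^\varrho_{k+1}\psi(y).
\]
All values of $\psi$ are nonempty and null, and their set of finite scattered subwords is $\{a,b\}^*$. This gives the case $k=0$.

Assume the implication for $k$, and let $K$ be in $\Sigma^\tau_{k+1}$ or in $\Sigma^\varrho_{k+2}$. The set $\{x\mid\psi(x)\in K\}$ is clopen, so it is the closure of a regular language. By the induction hypothesis and \eqref{eq:ins}, this language satisfies the criterion of Theorem~\ref{thm:pol} for $\Sigma^\varrho_{k+1}$. So $x\le^\varrho_{k+1}y$ and $\psi(x)\in K$ imply $\psi(y)\in K$.
\end{proof}

\subsection{The Boolean Hierarchies}

\begin{theorem}\label{thm:nl}
Let $n\ge1$. For all signatures $\theta$ and variable alphabets, membership in $\Sigma^\theta_1(n)$ and in $\Sigma^\theta_2(n)$ is in $\NL$. Membership in $\Sigma^\varrho_3(n)$ is in $\NL$ for fixed alphabets and in $\PSPACE$ for variable alphabets.
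\end{theorem}

\begin{proof}
For $\theta\ne\varrho$, combine case (A) of Theorem~\ref{thm:low} with Lemma~\ref{lem:basic} for $\Sigma_1(n)$, and with Corollary~\ref{cor:transfer} for $\Sigma_2(n)$. Lemma~\ref{lem:code} reduces the same problems for $\varrho$ to those for $\sigma$. For $\Sigma^\varrho_3(n)$, combine Corollary~\ref{cor:transfer} with case (B) of Theorem~\ref{thm:low} or with Corollary~\ref{cor:pspace}.
\end{proof}

\subsection{The Boolean Closures}

We use two characterizations by Place and Zeitoun, both descended from Knast's equation \cite{kna83}. They are originally phrased in terms of monoid elements whose preimages cannot be separated or covered at the preceding level. By compactness, such tuples of elements are exactly the images of clusters.

\begin{theorem}[Place and Zeitoun]\label{thm:pz}
Let $M$ be minimal. For words $e,f,q,r,s,t$ write $g=(eqfre)^\omega$ and $h=esfte$. Below, $e$ and $f$ range over words with idempotent images under $\mu$.
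\begin{enumerate}
\item \cite[Section~6]{pz24} For $k\ge1$, $L(M)\in\BC(\Sigma_{k+1})$ iff
\begin{align}
\mu\bigl((eset)^{\omega+1}\bigr)&=\mu\bigl((eset)^\omega et(eset)^\omega\bigr)&&\text{whenever }e\equiv_ks,\label{eq:pz1}\\
\mu(gh^\omega)&=\mu(g\,qft\,h^\omega)&&\text{whenever }e\equiv_kf\equiv_kq\equiv_kr\equiv_ks\equiv_kt.\label{eq:pz2}
\end{align}
\item \cite{pz22a} For $\theta\ne\varrho$, $L(M)\in\BC(\Sigma_1)$ iff $\mu(gh^{\omega+1})=\mu(g\,qft\,h^\omega)$ whenever $e$ and $f$ are nonempty and the lengths of $q$ and $s$ agree modulo every modulus.
\end{enumerate}
\end{theorem}

The transition monoid can be exponentially large, so we turn these equations into conditions on a bounded number of states. A \emph{Knast pattern} consists of words $e,f,q,r,s,t$ and states $p_0,\dots,p_5$ with $p_2\ne p_4$, such that $e$ fixes $p_0,p_2,p_4$, the word $f$ fixes $p_1,p_3,p_5$, and
\[
p_0\xrightarrow{q}p_1\xrightarrow{r}p_0,\qquad
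p_0\xrightarrow{s}p_3\xrightarrow{t}p_2\xrightarrow{s}p_3,\qquad
p_1\xrightarrow{t}p_4\xrightarrow{s}p_5\xrightarrow{t}p_4 .
\]

\begin{lemma}\label{lem:knast}
Let $M$ be minimal.
\begin{enumerate}
\item For $k\ge1$, $L(M)\in\BC(\Sigma_{k+1})$ iff $M$ is absorbing and has no Knast pattern whose words form a $\equiv_k$-cluster.
\item For $\theta\ne\varrho$, $L(M)\in\BC(\Sigma_1)$ iff $M$ has no Knast pattern in which $e,f$ are nonempty and $qt$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lem:necessary} we may assume that $M$ is absorbing. Then \eqref{eq:pz1} holds. Indeed, \eqref{eq:ins} gives $e^\omega t\le_{k+1}y$ for $y=e^\omega se^{\omega-1}t$, and $\mu(y)=\mu(eset)$. Apply absorption to $e^\omega ty^{\omega-1}\le_{k+1}y^\omega$ and multiply by $y$ on the right.

It remains to compare \eqref{eq:pz2} with patterns. We \emph{normalize} a cluster $(e,f,q,r,s,t)$ by replacing it with
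\[
(e^\omega,\ f^\omega,\ e^{\omega-1}qf^\omega,\ f^{\omega-1}re^\omega,\ e^{\omega-1}sf^\omega,\ f^{\omega-1}te^\omega).
\]
The result is a cluster, and normalization preserves patterns as well as violations of \eqref{eq:pz2}. After normalization $e,f$ are idempotent, $g=(qr)^\omega$, and $h=st$. Moreover, the $\equiv_k$-class of the six words is a closed subsemigroup.

For a normalized pattern, the two sides of \eqref{eq:pz2} take $p_0$ to $p_2$ and to $p_4$. Conversely, suppose that for a normalized cluster the two sides differ at a state $p$. Put
\[
r'=r(qr)^{\omega-1},\qquad s'=h^{\omega-1}s,\qquad t'=th^\omega .
\]
Then $qr'=g$, $s't'=h^\omega$, $s't's'=s'$, and $t's't'=t'$. So the cluster $(e,f,q,r',s',t')$ forms a pattern with $p_0=pg$, $p_2=pgh^\omega$, and $p_4=pg\,qt\,h^\omega$.

2. Given such a pattern, replace $e,f,s$ by $e^\omega,f^\omega,(st)^{\omega-1}s$. This preserves the pattern and makes the lengths of $q$ and $s$ congruent. The equation of Theorem~\ref{thm:pz}.2 then fails at $p_0$.

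Conversely, let that equation fail at $p$. Replace $e,f$ by $e^\omega,f^\omega$, and then $q,r,s,t$ by $eqf,fre,esf,fte$. Put $r'=r(qr)^{\omega-1}$, $s'=h^\omega s$, and $t'=th^{\omega-1}$. The four identities above hold again, and $qt'$ is null. The states $p_2=pgh^\omega$ and $p_4=pg\,qt'$ differ, because their images under $h$ differ.
\end{proof}

\begin{theorem}\label{thm:bc}
For all $\theta$ and variable alphabets, membership in $\BC(\Sigma^\theta_1)$ is in $\NL$ and membership in $\BC(\Sigma^\theta_2)$ is in $\cP$. For fixed alphabets, membership in $\BC(\Sigma^\varrho_2)$ is in $\NL$ and membership in $\BC(\Sigma^\varrho_3)$ is in $\cP$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:code} we may assume $\theta\ne\varrho$ in the first sentence. We apply Lemma~\ref{lem:knast} and try all choices of $p_0,\dots,p_5$. Each word of a pattern has at most three prescribed transitions.

The two bounds $\cP$ follow from Theorem~\ref{thm:low}. It provides the test for absorption, through Lemma~\ref{lem:test}, and the trace in $M^3$ of the clusters with six entries.

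For $\BC(\Sigma^\theta_1)$, the words $e,f,r,s$ are found by reachability. For $q$ and $t$, give weight $1$ to all transitions of $M$ and of $M^3$, and add an edge of weight $0$ from $p_1$ to $(p_1,p_3,p_5)$. We need, for every modulus $d$, a path from $p_0$ to $(p_4,p_2,p_4)$ of weight divisible by $d$. This is tested as in Lemma~\ref{lem:gamma}.

For $\BC(\Sigma^\varrho_2)$ we have $k=1$. By Higman's lemma and Lemma~\ref{lem:basic}, the relation $\le_1$ has the same trace as the scattered subword relation on finite words. So absorption is testable in $\NL$. The entries of a $\equiv_1$-cluster have a common alphabet. Conversely, normalization turns six words with a common alphabet into a cluster. So it suffices to guess one of the constantly many subalphabets and to search for the six words separately.
\end{proof}

\section{Lower Bounds and Exact Complexity}\label{sec:lower}

Membership is $\NL$-hard for every class of first-order $\tau$-definable languages that contains $\emptyset$, over any alphabet with at least two letters \cite[Section~5]{gss08}. We prove the other two lower bounds for the signature $\varrho$ and variable alphabets, and transfer them by Lemma~\ref{lem:code} at the end. We use that $\Sigma^\varrho_2$ consists of the finite unions of languages $B_0^*a_1B_1^*\cdots a_mB_m^*$, where the $B_i$ are subalphabets \cite{arf91}. Recall also that $\BC(\Sigma^\sigma_1)\subseteq\BC(\Sigma^\varrho_2)\subseteq\Pi^\varrho_3$.

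\subsection{Hardness for P}

\begin{proposition}\label{prop:p}
For variable alphabets, membership in $\BC(\Sigma^\varrho_2)$ is $\cP$-hard.
\end{proposition}

\begin{proof}
We reduce from the complement of the value problem for monotone circuits of fan-in at most two \cite{gol77}. Subdivide every wire by an AND gate with one input. The gates then fall into two sets $V_0,V_1$ such that every wire joins the two sets. Let $o$ be the output gate.

Regard gates as letters. An AND gate $v$ has one \emph{rule}, the word consisting of $v$ followed by its inputs. An OR gate $v$ has the rule $vv'$ for each input $v'$. A constant gate $v$ has the rule $v$ if it is true, and no rule otherwise. For $i\in\{0,1\}$, let $R_i$ consist of the rules of the gates in $V_i$ and the one-letter words in $V_{1-i}$.

Call a set $G$ of gates \emph{$i$-closed} if each of its elements occurs in a word of $R_i\cap G^*$. In $R_i$, a gate from $V_i$ occurs only as the first letter of its own rules. So $G$ is both $0$-closed and $1$-closed iff each gate in $G$ has a rule in $G^*$. The set of true gates has this property. Since the circuit is acyclic, any set with this property consists of true gates. Thus the circuit is true iff $o$ lies in a set that is both $0$-closed and $1$-closed.

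Let $A$ consist of the gates and new letters $\#,0,1$. The \emph{tokens} are the two \emph{brackets} $\lb=\#o0$ and $\rb=\#o1$, and the words in $Y_0=\#01R_0$ and $Y_1=\#10R_1$. Put $Y=Y_0^+\cup Y_1^+$ and
\[
L_i=(\lb Y)^*\ \lb\,Y_i^+\,\rb\ (Y\rb)^*\qquad(i=0,1).
\]
These languages are disjoint. The factor between the last $\lb$ and the first $\rb$ is called the \emph{centre}. Tokens have length at most six, and $\#$ occurs exactly at their beginnings. So a dfa for $L_0$ is computable in logarithmic space. We show that $L_0\in\BC(\Sigma_2)$ iff the circuit is false.

Suppose the circuit is true. Then there are finite words $x_i\in Y_i^+$ with a common alphabet that contains $o$. For $e_i=x_i^\omega$, implication \eqref{eq:ins} gives $e_i\le_2e_i\,\lb\,e_{1-i}\,\rb\,e_i$. Start with $\lb e_0\rb$ and apply this to the centre again and again. The result is an infinite chain that alternates between $L_0$ and $L_1$. Hence $L_0\notin\BC(\Sigma_2)$.

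Suppose the circuit is false. The language $D=L_0\cup L_1$ consists of the token sequences with the following properties: they begin with $\lb$ and end with $\rb$; no two brackets are adjacent; no token of $Y_0$ is adjacent to one of $Y_1$; and no $\rb$ precedes an $\lb$. Since tokens have bounded length, $D\in\BC(\Sigma^\sigma_1)$. For $i\in\{0,1\}$ and $\{\#,0,1\}\subseteq B\subseteq A$ put
\[
K_{i,B}=A^*\ \lb\,\#i\,B^*\,\rb\ A^*\in\Sigma_2 .
\]
Let $w\in L_i$ be finite, with a centre of alphabet $B$. Then $w\in K_{i,B}$. Every factor of $w$ from an $\lb$ to an $\rb$ encloses the centre. So $w\in K_{i',B'}$ implies $B\subseteq B'$. If moreover $i'\ne i$, then that factor starts before the last $\lb$, and hence $o\in B'$.

Assume that finite words $w_0\in L_0$ and $w_1\in L_1$ belong to the same languages $K_{i,B}$. Then their centres have the same alphabet, and it contains $o$. The gates in this alphabet form a set that is both $0$-closed and $1$-closed, a contradiction. So $L_0$ is a Boolean combination of $D$ and the $K_{i,B}$.
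\end{proof}

\subsection{Hardness for PSPACE}

\begin{proposition}\label{prop:pspace}
Let $k\ge3$. Every problem in $\PSPACE$ has a logspace reduction to dfa's over variable alphabets that maps positive instances to languages in $\Sigma^\varrho_k$ and negative instances to languages outside $\Pi^\varrho_{k+1}$.
\end{proposition}

\begin{proof}
For languages $L_1,L_2$ given by nondeterministic automata over a variable alphabet $A$, it is $\PSPACE$-complete to decide whether a language in $\Sigma_2$ separates $L_1$ from $L_2$ \cite{pz18}. We first turn such an instance into one with disjoint languages in $\Pi_3$. For this we record runs by tags, an idea used for another purpose in \cite{pz18}.

We shall cut finite words into \emph{segments} at designated separator letters. For $j\ge2$ and $K\in\Pi_j$, the property ``every segment lies in $K$'' is in $\Pi_j$. To see this, quantify the two separators universally, note that having no separator between them is a $\Pi_1$-condition, and relativize the sentence for $K$. The same argument covers the first segment, the last segment, and factors formed by two consecutive segments. Dually, ``some segment lies in $K$'' is in $\Sigma_j$ for $K\in\Sigma_j$.

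\smallskip\noindent\emph{Step 1: making $L_1$ local.}
Take the transitions of the first automaton as the new alphabet, and let $\pi$ map each transition to its letter. Replace $L_1$ by the set of accepting runs, and $L_2$ by $\pi^{-1}(L_2)$. Separability is unchanged, since $\Sigma_2$ is closed under images and preimages of letter-to-letter morphisms. So we may assume that $L_1$ is given by a dfa and lies in $\BC(\Sigma^\sigma_1)$.

\smallskip\noindent\emph{Step 2: recording the runs for $L_2$.}
Let the second automaton have states $1,\dots,N$. With new letters $0,1$, define the pairwise disjoint sets of tags
\[
T_j=(01)^+\,1^j\,(01)^+\qquad(0\le j\le N).
\]
They lie in $\BC(\Sigma^\sigma_1)$. Indeed, a word over $\{0,1\}$ is in $T_j$ iff it begins and ends with $01$, avoids $00$, contains $01^{j+1}0$, and has exactly $j$ occurrences of $11$.

Consider the finite words $t_0a_1t_1\cdots a_mt_m$ with $a_i\in A$ and $t_i\in T_{j_i}$. Let $K_1$ consist of those with $a_1\cdots a_m\in L_1$ and all $j_i=0$. Let $K_2$ consist of those for which $j_0,\dots,j_m$ is an accepting run of the second automaton on $a_1\cdots a_m$. These languages are disjoint, and dfa's for them are computable in logarithmic space. Both are in $\Pi_3$, by the remark on segments and closure under inverse morphisms.

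If a language in $\Sigma_2$ separates $L_1$ from $L_2$, then its preimage under erasing $0$ and $1$ separates $K_1$ from $K_2$. Conversely, let $H\in\Sigma_2$ separate $K_1$ from $K_2$. Choose a finite $t\in T_0$ that has the same syntactic image for $H$ as $(01)^\omega$. By \eqref{eq:ins}, replacing a factor $t$ by $t1^jt$ preserves membership in $H$. Hence
\[
\{a_1\cdots a_m\mid ta_1t\cdots a_mt\in H\}
\]
contains $L_1$ and is disjoint from $L_2$. It is in $\Sigma_2$ by closure under quotients and inverse morphisms. So the instance $(K_1,K_2)$ is equivalent to $(L_1,L_2)$.

\smallskip\noindent\emph{Step 3: from separation to membership.}
Put $U_1=K_1$ and $V_1=K_2$. Given disjoint $U_i,V_i$, let $D_i=U_i\cup V_i$, take a new separator $\#$, and define
\[
U_{i+1}=\#(V_i\#)^+,\qquad V_{i+1}=\#(D_i\#)^*\,U_i\#\,(D_i\#)^* .
\]
These are again disjoint, and $D_{i+1}=\#(D_i\#)^+$. By induction, all $D_i$ are in $\Pi_3$. The reduction outputs a dfa for the complement $L$ of $U_k$. As $k$ is constant, this takes logarithmic space.

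Suppose $H\in\Sigma_2$ separates $K_1$ from $K_2$. In this step a segment lies between two consecutive occurrences of the newest separator. The language $H_2$ defined by ``some segment lies in $H$'' is in $\Sigma_2$ and separates $V_2$ from $U_2$. If $H_i\in\Sigma_i$ separates $V_i$ from $U_i$, then ``some segment lies outside $H_i$'' defines a language $H_{i+1}\in\Sigma_{i+1}$ that separates $V_{i+1}$ from $U_{i+1}$. So $L$ is the union of $H_k$ and the complement of $D_k$. Since $k\ge3$, it lies in $\Sigma_k$.

Suppose there is no such $H$. We construct $u_i\in U_i$ and $v_i\in V_i$ with $u_i\le_{i+1}v_i$. For $i=1$ use Lemma~\ref{lem:basic}. Given $u_i$ and $v_i$, put $e=(v_i\#)^\omega$ and $y=u_i\#(v_i\#)^{\omega-1}$. Then $y\le_{i+1}e$. By \eqref{eq:ins} we can take $u_{i+1}=\#e$ and $v_{i+1}=\#eye$. It follows that $U_k\notin\Sigma_{k+1}$, that is, $L\notin\Pi_{k+1}$.
\end{proof}

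\begin{proof}[Proof of the Main Theorem]
The upper bounds are Theorems~\ref{thm:nl} and \ref{thm:bc}, and $\NL$-hardness was noted above. Propositions~\ref{prop:p} and \ref{prop:pspace} give the other lower bounds for $\varrho$ and variable alphabets. Now compose both reductions with $L\mapsto L^\flat$. By Lemma~\ref{lem:code}, this gives the lower bounds over every fixed alphabet with at least two letters. They hold at the same levels for $\sigma$, $\tau_d$, and $\tau$, and one level higher for $\varrho$.
\end{proof}

\section{Conclusions}

In each hierarchy considered here, our $\NL$ algorithms cover the whole Boolean hierarchy over $\Sigma_\kappa$. Its union $\BC(\Sigma_\kappa)$ is decidable in $\NL$ iff $\NL=\cP$. No higher level is decidable in $\NL$, since $\NL\ne\PSPACE$, and none is decidable in polynomial time unless $\cP=\PSPACE$. This answers the closing question of \cite{gss08} for the signatures studied there.

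Above the threshold we have proved completeness only for $\Sigma^\varrho_3(n)$ with variable alphabets. For the other classes we give only a lower bound, and we do not claim that it is tight. Also, the degrees of the polynomials in our algorithms grow quickly with $n$, and in case (B) with the size of the alphabet. We have not tried to optimize them.

\end{document}
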